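\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title[Dielectric function of degenerate carriers]{Dielectric function of degenerate carriers. Complex temperatures and optimal quantum corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every fugacity $z$, the RPA polarization function of three-, two-, and one-dimensional semiconductors is approximated by an explicit sum of $N$ nondegenerate polarization functions with complex temperatures. Up to powers of $N$, the relative error is $q^N$, uniformly in wave number and frequency, where $q<1$ is the elliptic nome of modulus $[z/(1+z)]^{1/2}$. It is proved that no choice of temperatures and weights gives a better rate. The same coefficients apply to Dirac cones at arbitrary doping.
\end{abstract}

\section{Introduction}

Screening, plasmon damping and the shifts of exciton levels in an electron-hole plasma are all calculated from the dielectric function. It usually stands under further integrals over wave number and frequency, so one wants a closed expression whose accuracy is controlled in both variables. For Boltzmann carriers, the \textit{random phase approximation} (RPA) gives such an expression in terms of the Faddeeva function \cite{KK}. Semkat, Stolz, Kraeft and Fehske \cite{SSKF} showed that it has the same form in three, two and one dimensions. They added quantum corrections, which are Boltzmann terms with temperatures $T/2,T/3,\dots$ (see also \cite{MM}). This series in the fugacity $z$ converges like $z^N$. It diverges once the chemical potential enters the band.

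At higher degeneracy the imaginary part is still known exactly, while the real part is an integral or an infinite sum over the poles of the Fermi function \cite{GD,Mal,AB}. Closed expressions have been obtained from fits and continued fractions \cite{DAC,Wie}. The recent bulk formula of Chapman \cite{Cha} reaches a numerically determined error of about $0.11\%$ in the real dielectric integral, and leaves a causal continuation to complex frequencies open. Rational approximations of the Fermi function \cite{LLYE,Mou} reach any absolute accuracy with few poles. Their tails are algebraic, however, so they cannot reproduce weak Landau damping with a bounded relative error. Finally, Chebyshev acceleration of alternating series \cite{CVZ} can be applied to the fugacity expansion. It keeps the temperatures $T/j$, and the number of terms per digit then grows like $\sqrt z$ (see section 5).

In this paper we let the temperatures be free and complex, and determine the best possible rate of convergence. It is
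\begin{equation}\label{nome}
q=\exp(-\pi K'/K)\,,\qquad \kappa^2=\frac{z}{1+z}\,,
\end{equation}
where $K$ and $K'$ are the complete elliptic integrals of the first kind with moduli $\kappa$ and $\kappa'=(1-\kappa^2)^{1/2}$. This number is below one for every $z$, and the number of terms per digit grows only like $\ln z$. The approximation attaining this rate is explicit and causal, and its \textit{relative} error is bounded uniformly in wave number and frequency. Elliptic rates are known for exponential sums approximating completely monotonic functions \cite{BH,Koy}, but the Fermi function does not belong to that class.

Section 2 fixes the notation. In section 3 we construct the temperatures and weights, and in section 4 we apply them to the dielectric function. Section 5 shows that the rate cannot be improved. Appendices A--C contain auxiliary derivations, and appendix D treats linear carrier dispersion.

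\section{Polarization function}

In RPA one has $\varepsilon=1-\sum_{a={\rm e,h}}V_{aa}\Pi_{aa}$, where $V_{aa}(k)$ is the interaction potential of the given structure. We consider one species at a time and omit its index. Let $\beta=1/(k_{\rm B}T)$, $E_{\mathbf p}=\hbar^2p^2/(2m)$, $\Lambda=(2\pi\hbar^2\beta/m)^{1/2}$ and $z=\mathrm{e}^{\beta\mu}$. As a function of $t=\beta E\ge0$, the Fermi distribution is
\begin{equation}
f(t)=\frac{z}{z+\mathrm{e}^t}\,.
\end{equation}
For any exponentially decaying distribution $S(t)$, the Lindhard integral in $d=1,2,3$ dimensions reads
\begin{equation}\label{lind}
\fl\Pi[S](k,\omega)=2\int\frac{\mathrm{d}^dp}{(2\pi)^d}\,
\frac{S(\beta E_{\mathbf p})-S(\beta E_{\mathbf{p}+\mathbf{k}})}{\hbar\omega-\Delta}\,,
\qquad \Delta=E_{\mathbf{p}+\mathbf{k}}-E_{\mathbf p}\,.
\end{equation}
Here $k>0$ and $\mathrm{Im}\,\omega>0$, and real frequencies are understood as limits from above. The physical polarization function is $\Pi=\Pi[f]$.

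With $\alpha=(d-1)/2$, the integration perpendicular to $\mathbf k$ replaces $S$ by
\begin{equation}\label{weyl}
(WS)(t)=\frac1{\Gamma(\alpha)}\int_0^\infty\mathrm{d}t'\,t'^{\,\alpha-1}S(t+t')\,,
\end{equation}
where $WS=S$ for $d=1$. We set $y=(\beta E_{\mathbf k})^{1/2}/2$, $x=\beta\hbar\omega/(4y)$ and $\phi_S(s)=(WS)(s^2)$. Then
\begin{equation}\label{PiZ}
\fl\Pi[S]=\frac{\beta}{2\sqrt\pi\,\Lambda^dy}\left\{Z[\phi_S](x-y)-Z[\phi_S](x+y)\right\},\qquad
Z[\phi](\zeta)=\int_{-\infty}^\infty\mathrm{d}s\,\frac{\phi(s)}{\zeta-s}\,.
\end{equation}
Since $W\mathrm{e}^{-\lambda t}=\lambda^{-\alpha}\mathrm{e}^{-\lambda t}$, a Boltzmann factor with temperature $T/\lambda$ gives the known result \cite{KK,SSKF}
\begin{equation}\label{block}
\Pi[\mathrm{e}^{-\lambda t}]=\frac{\mathrm{i}\sqrt\pi\,\beta}{2\Lambda^dy\,\lambda^\alpha}
\left\{\mathrm{w}[\sqrt\lambda\,(x+y)]-\mathrm{w}[\sqrt\lambda\,(x-y)]\right\}
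\end{equation}
with the Faddeeva function $\mathrm{w}(\zeta)=\mathrm{e}^{-\zeta^2}\mathrm{erfc}(-\mathrm{i}\zeta)$. Both sides are analytic in $\lambda$. Hence (\ref{block}) holds, with principal branches, for all $\mathrm{Re}\,\lambda>0$.

\section{Extension to arbitrary degeneracy}

We want to approximate $f$ by $z\mathrm{e}^{-t}$ and $N\ge1$ further exponentials. To this end we express $f$ through $N$ functions which obey a linear differential equation with constant coefficients and a small inhomogeneity. The smallness comes from Zolotarev's rational function \cite{Akh}.

Let sn, cn, dn be the Jacobi functions of modulus $\kappa$. Let $\ell$ be the modulus whose nome is $q^{2N}$, and $L$ its complete elliptic integral. We define
\begin{equation}\label{nodes}
\nu=\frac{2NL}{K}\,,\qquad u_j=\frac{2j-1}{2N}K\,,\qquad \xi_j=z\,\mathrm{cn}^2u_j\qquad(j=1,\dots,N)\,,
\end{equation}
and
\begin{equation}\label{zol}
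r(z\,\mathrm{cn}^2u)=\mathrm{cd}(\nu u,\ell)\,,\qquad \sigma(t)=\frac1{r(-\mathrm{e}^t)}\,.
\end{equation}
The following properties are derived in appendix A. The function $r$ is rational of degree $N$, has simple zeros $\xi_j$, and satisfies $r(z)=1$ and $r(\infty)=1/\ell$. With $P(\xi)=\xi(z-\xi)(1+\xi)$,
\begin{equation}\label{rder}
\frac1{r'(\xi_j)}=(-1)^{j-1}\frac2\nu\left[\frac{P(\xi_j)}{1+z}\right]^{1/2},\qquad
\frac{r''(\xi_j)}{2r'(\xi_j)}=-\frac{P'(\xi_j)}{4P(\xi_j)}\,.
\end{equation}
Furthermore, for $t\ge0$ and with a dot denoting $\mathrm{d}/\mathrm{d}t$,
\begin{equation}\label{sig}
|\sigma|\le\ell\le4q^N,\qquad|\dot\sigma|\le N(2N+1)\ell\,,\qquad\int_0^\infty\mathrm{d}t\,|\dot\sigma|=2N\ell\,.
\end{equation}

We abbreviate $b=\mathrm{e}^t$ and start from the partial fraction decomposition
\begin{equation}\label{pf}
\frac1{r(\xi)(\xi+b)}=\frac{\sigma(t)}{\xi+b}+\sum_{j=1}^N\frac1{r'(\xi_j)(\xi_j+b)(\xi-\xi_j)}\,.
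\end{equation}
We introduce vectors with the components
\begin{equation}\label{vec}
\fl g_j=\frac{\sqrt{\xi_j}}{z-\xi_j}\,,\qquad
X_j(t)=\frac1{r'(\xi_j)\sqrt{\xi_j}\;b(\xi_j+b)}\,,\qquad
R_j(t)=\frac{\sqrt{\xi_j}}{b(\xi_j+b)}\,.
\end{equation}
Setting $\xi=z$ in (\ref{pf}) and using $f=z/b-z^2/[b(z+b)]$, we get
\begin{equation}\label{fexact}
f(t)=z\mathrm{e}^{-t}-z^2g^{\rm T}X(t)-\frac{z^2\sigma(t)}{b(z+b)}\,.
\end{equation}

Next we compare the constant terms in the Laurent expansions of both sides of (\ref{pf}) at $\xi=\xi_i$. With (\ref{rder}) this yields
\begin{equation}\label{laur}
\fl\frac1{r'(\xi_i)(\xi_i+b)^2}=\frac{P'(\xi_i)}{4P(\xi_i)}\frac1{r'(\xi_i)(\xi_i+b)}
-\sum_{j\ne i}\frac1{r'(\xi_j)(\xi_j+b)(\xi_i-\xi_j)}-\frac\sigma{\xi_i+b}\,.
\end{equation}
After multiplication by $\sqrt{\xi_i}/b$, the left-hand side equals $\dot X_i+2X_i$. Therefore
\begin{equation}\label{ode}
\dot X=-AX-\sigma R\,,\qquad X(0)=h\,,
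\end{equation}
where
\begin{eqnarray}
A_{ii}=\frac32+\frac14\left[\frac{\xi_i}{z-\xi_i}+\frac1{1+\xi_i}\right],\qquad
A_{ij}=\frac{\sqrt{\xi_i\xi_j}}{\xi_i-\xi_j}\quad(i\ne j)\,,\label{A}\\
h_j=(-1)^{j-1}\frac2\nu\left[\frac{z-\xi_j}{(1+z)(1+\xi_j)}\right]^{1/2}.\label{h}
\end{eqnarray}
Equations (\ref{fexact}) and (\ref{ode}) are exact. Our approximation is defined by dropping $\sigma$ in both:
\begin{equation}\label{fN}
f_N(t)=z\mathrm{e}^{-t}-z^2g^{\rm T}\mathrm{e}^{-At}h\,.
\end{equation}

Matrices with entries $1/(\xi_i-\xi_j)$ are familiar representations of derivatives \cite{Cal}, and we estimate the error by the energy method used for collocation schemes \cite{GO}. The essential point is that, for the nodes (\ref{nodes}), the symmetric part of $A$ is diagonal with entries above $3/2$. In the Euclidean norm we thus have
\begin{equation}\label{decay}
|\mathrm{e}^{-At}|\le\mathrm{e}^{-3t/2}\qquad(t\ge0)
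\end{equation}
for all $N$ and $z$. From (\ref{vec}) one finds $|\dot R_j|\le2R_j$ and
\begin{equation}
\fl\mathrm{e}^{3t/2}R_j=\frac{\sqrt{\xi_jb}}{\xi_j+b}\le\kappa\,,\qquad
\int_0^\infty\mathrm{d}t\,\mathrm{e}^{3t/2}R_j=2\arctan\sqrt{\xi_j}\le2\arcsin\kappa\le\pi\kappa\,.
\end{equation}
The derivative $Y$ of $X-\mathrm{e}^{-At}h$ obeys $\dot Y=-AY-\dot\sigma R-\sigma\dot R$ with $Y(0)=-\sigma(0)R(0)$. Variation of constants, together with (\ref{sig}) and $|\dot R|\le2\sum_jR_j$, gives
\begin{equation}\label{Y}
|Y(t)|\le\kappa\ell\left[(2N+1)\sqrt N+2\pi N\right]\mathrm{e}^{-3t/2}\,.
\end{equation}

The Jacobi amplitude is concave on $[0,K]$, so $\mathrm{am}\,u_j\ge(2j-1)\pi/(4N)$. Using $\cos\theta/\sin^2\theta\le\theta^{-2}$ for $0<\theta\le\pi/2$, we obtain
\begin{equation}\label{g}
|g|^2=\frac1z\sum_j\frac{\mathrm{cn}^2u_j}{\mathrm{sn}^4u_j}
\le\frac1z\left(\frac{4N}\pi\right)^4\sum_{j=1}^\infty\frac1{(2j-1)^4}=\frac{8N^4}{3z}\,.
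\end{equation}
Now we subtract (\ref{fexact}) from (\ref{fN}), differentiate, and divide by $|\dot f|=zb/(z+b)^2\ge z\mathrm{e}^{-t}/(1+z)^2$. The result is
\begin{eqnarray}
\fl\frac{|\dot f_N-\dot f|}{|\dot f|}\le z(1+z)^2\mathrm{e}^t|g||Y|+z(1+z)(|\dot\sigma|+2|\sigma|)\nonumber\\
\fl\qquad\le z(1+z)^{3/2}\ell\left\{\sqrt{8/3}\,N^2\left[(2N+1)\sqrt N+2\pi N\right]+2N^2+N+2\right\}.
\end{eqnarray}
Because $2\pi N\le(N+\pi^2)\sqrt N$, the curly bracket is at most $5N^{7/2}+21N^{5/2}+3N^{3/2}$, which is strictly less than $6(N+1)^{7/2}$. For all $z>0$, $N\ge1$ and $t\ge0$ we have therefore proved
\begin{equation}\label{eta}
|\dot f_N-\dot f|\le\eta_N|\dot f|\,,\qquad\eta_N=24\,(N+1)^{7/2}\,z(1+z)^{3/2}\,q^N\,.
\end{equation}

Finally, we write $A=U\,\mathrm{diag}(\lambda_1,\dots,\lambda_N)\,U^{-1}$ and obtain
\begin{equation}\label{sum}
\fl f_N(t)=\sum_{j=0}^Nc_j\mathrm{e}^{-\lambda_jt}\,,\qquad\lambda_0=1\,,\quad c_0=z\,,\quad c_j=-z^2(g^{\rm T}U)_j(U^{-1}h)_j\quad(j\ge1)\,.
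\end{equation}
The eigenvalues are real or occur in conjugate pairs, and their real parts exceed $3/2$. If $A$ is not diagonalizable, we replace it by a sufficiently close real diagonalizable matrix. By (\ref{decay}) this changes $\dot f_N$ and $\ddot f_N$ by at most an arbitrarily small multiple of $\mathrm{e}^{-t}$, so (\ref{eta}) and all later estimates remain valid.

\section{Bulk and lower-dimensional semiconductors}

Inserting (\ref{sum}) into (\ref{lind}) and using (\ref{block}), we get for $\Pi_N=\Pi[f_N]$
\begin{equation}\label{PiN}
\fl\Pi_N(k,\omega)=\frac{\mathrm{i}\sqrt\pi\,\beta}{2\Lambda^dy}\sum_{j=0}^N\frac{c_j}{\lambda_j^{(d-1)/2}}
\left\{\mathrm{w}\left[\sqrt{\lambda_j}\,(x+y)\right]-\mathrm{w}\left[\sqrt{\lambda_j}\,(x-y)\right]\right\}.
\end{equation}
The term $j=0$ is the nondegenerate result, and the others are quantum corrections with temperatures $T/\lambda_j$. The numbers $c_j$ and $\lambda_j$ depend only on $z$ and $N$. One diagonalization therefore serves all wave numbers, frequencies and dimensions.

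As in Maldague's thermal average \cite{Mal}, the relevant positive weight is $-\dot f$. Integrating (\ref{eta}) shows that $f_N$ reproduces every difference $f(t)-f(t')$ with relative error at most $\eta_N$. Substituting $\mathbf p\to-\mathbf p-\mathbf k$ in the region $\Delta<0$ of (\ref{lind}), we have
\begin{equation}\label{spec}
\Pi[S]=-4\int_{\Delta>0}\frac{\mathrm{d}^dp}{(2\pi)^d}\left[S(\beta E_{\mathbf p})-S(\beta E_{\mathbf p+\mathbf k})\right]\frac\Delta{\Delta^2-(\hbar\omega)^2}\,.
\end{equation}
For real $\omega$ the imaginary part of the last factor has a fixed sign. Since $f_N$ is real, it follows that
\begin{equation}\label{imb}
|\mathrm{Im}\,\Pi_N-\mathrm{Im}\,\Pi|\le\eta_N|\mathrm{Im}\,\Pi|\qquad(\omega\in\mathbb R)\,,
\end{equation}
however small the damping is.

For $\mathrm{Im}\,\omega>0$ let $\sin\theta=\mathrm{Im}\,\omega/|\omega|$ with $0<\theta\le\pi/2$. The values of the last factor in (\ref{spec}) lie in a sector of opening $\pi-2\theta$. Hence $|\Pi|$ is at least $\sin\theta$ times the integral of the modulus of the integrand. In particular $\Pi\ne0$, and
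\begin{equation}\label{cb}
|\Pi_N-\Pi|\le\eta_N\frac{|\omega|}{\mathrm{Im}\,\omega}\,|\Pi|\,.
\end{equation}
The relative error is thus at most $\eta_N$ at all Matsubara frequencies and in the static limit. The same is true of the density $n_N=2\Lambda^{-d}\sum_jc_j\lambda_j^{-d/2}$. Being a Lindhard integral, $\Pi_N$ obeys the Kramers--Kronig relations and the $f$-sum rule (with density $n_N$) exactly. For $\eta_N<1$ its absorption has the correct sign everywhere.

The factor $|\omega|/\mathrm{Im}\,\omega$ can be removed at the price of one more power of $N$. Appendix B shows that
\begin{equation}\label{unif}
\sup_{k>0,\ \mathrm{Im}\,\omega\ge0}\left|\frac{\Pi_N(k,\omega)}{\Pi(k,\omega)}-1\right|\le CN^{9/2}q^N\,.
\end{equation}
Here and below, $C$ and $c$ denote positive constants which depend only on $z$ and $d$.

\section{Optimality of the convergence rate}

We now allow an arbitrary sum $S(t)=\sum_{j=1}^Nc_j\mathrm{e}^{-\lambda_jt}$ with complex weights and $\mathrm{Re}\,\lambda_j>0$. Its parameters may depend on $z$, $d$ and $N$, but not on $k$ or $\omega$. We define
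\begin{equation}
\mathcal E(S)=\sup_{k>0,\ \omega\in\mathbb R}\left|\frac{\Pi[S](k,\omega)}{\Pi(k,\omega)}-1\right|,\qquad\mathcal E_N=\inf_S\mathcal E(S)\,,
\end{equation}
and write $\|\cdot\|$ for the supremum over $t\ge0$.

Letting $y\to\infty$ in (\ref{PiZ}) at fixed $x-y=s$ gives
\begin{equation}
|Z[\phi_S-\phi_f](s)|\le\mathcal E(S)\,|Z[\phi_f](s)|\le C\mathcal E(S)\,.
\end{equation}
For any even $\phi$ one has $Z[\phi](s)+Z[\phi](-s)=-2\pi\mathrm{i}\,\phi(s)$. Consequently,
\begin{equation}\label{red}
\|Wf-WS\|\le C\mathcal E(S)\,.
\end{equation}

We first bound $\|f-S\|$ from below. As usual for exponential sums \cite{BM}, we use that any matrix $S(t_i+t_j)$ has rank at most $N$. The corresponding matrix for $f$ is a scaled Cauchy matrix. The link between such matrices and Zolotarev's function is well known \cite{BT}, and here it gives the inverse explicitly.

We take the quantities (\ref{nodes}) and (\ref{zol}) with $N$ replaced by $M=N+1$, and set $b_j=\mathrm{e}^{t_j}=z/\xi_j$. Then $\sigma(t_j)=0$ by (\ref{sigcd}), and
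\begin{equation}
G_{ij}=f(t_i+t_j)=\frac{\xi_i}{\xi_i+b_j}\qquad(i,j=1,\dots,M)\,.
\end{equation}
Putting $b=b_j$ and letting $\xi\to-b_l$ in (\ref{pf}), we find
\begin{equation}
\sum_i\frac1{r'(\xi_i)(\xi_i+b_l)(\xi_i+b_j)}=\delta_{lj}\frac{\dot\sigma(t_l)}{b_l}\,,
\end{equation}
that is,
\begin{equation}
(G^{-1})_{li}=\frac{b_l}{\xi_i+b_l}\,\frac1{\dot\sigma(t_l)\,\xi_ir'(\xi_i)}\,.
\end{equation}

Let $\tau(u)=\mathrm{d}t/\mathrm{d}u$ for $\mathrm{e}^{-t}=\mathrm{cn}^2u$. Equations (\ref{zol}) and (\ref{sigcd}) give $|\xi_ir'(\xi_i)|=\nu/\tau(u_i)$ and $|\dot\sigma(t_l)|=\ell\nu/\tau(u_l)$. Since sn is concave on $[0,K]$,
\begin{equation}
\tau(u)=\frac{2\,\mathrm{sn}\,u}{\mathrm{sn}(K-u)}\le\frac{2K}{K-u}\,,\qquad\sum_i\tau(u_i)\le4M(1+\ln M)\,.
\end{equation}
Moreover, $\ell\nu^2\ge4\pi^2M^2q^M/K^2$ by (\ref{theta}). It follows that
\begin{equation}
\sum_{l,i}|(G^{-1})_{li}|\le\frac{\left[\sum_i\tau(u_i)\right]^2}{\ell\nu^2}\le\left(\frac{2K}\pi\right)^2(1+\ln M)^2q^{-M}\,.
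\end{equation}

The $M\times M$ matrix $\tilde G_{ij}=S(t_i+t_j)$ has a null vector $v\ne0$, and $v=G^{-1}(G-\tilde G)v$. Summing the moduli of the components gives $1\le\|f-S\|\sum_{l,i}|(G^{-1})_{li}|$. Hence every sum of $N$ exponentials satisfies
\begin{equation}\label{low1}
\|f-S\|\ge\left(\frac\pi{2K}\right)^2\frac{q^{N+1}}{[1+\ln(N+1)]^2}\,.
\end{equation}

Together with (\ref{red}), this settles $d=1$. For $d=2,3$, appendix C transfers (\ref{low1}) to $\|Wf-WS\|$ with the loss of a factor $CN^2$. An upper bound follows from (\ref{unif}), because $f_{N-1}$ has $N$ terms. We arrive at the main result: \textit{for every $z>0$, $d=1,2,3$ and $N\ge2$,}
\begin{equation}\label{main}
c\,\frac{q^N}{(N\ln N)^2}\le\mathcal E_N\le CN^{9/2}q^N\,,\qquad\mbox{hence}\qquad\lim_{N\to\infty}\mathcal E_N^{1/N}=q\,.
\end{equation}

For comparison, suppose that the temperatures are fixed to $T/j$ and only the weights are optimized. Then $WS$ is a polynomial in $\xi=z\mathrm{e}^{-t}\in[0,z]$, whereas the polylogarithm $Wf=-\mathrm{Li}_\alpha(-\xi)$ is singular at $\xi=-1$. By Bernstein's theorem \cite{DL}, the rate of best polynomial approximation is fixed by the largest ellipse of analyticity with foci $0$ and $z$. In view of (\ref{red}), no such scheme has a rate better than
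\begin{equation}\label{rho}
\rho=\frac{\sqrt{1+z}-1}{\sqrt{1+z}+1}\,.
\end{equation}
For weak degeneracy, the rate $z$ of the fugacity series is to be compared with $\rho\simeq z/4$ and $q\simeq z/16$. For strong degeneracy,
\begin{equation}
\ln\frac1\rho\simeq2\,\mathrm{e}^{-\beta\mu/2}\,,\qquad\ln\frac1q\simeq\frac{\pi^2}{\beta\mu+\ln16}\,.
\end{equation}
Freeing the temperatures thus turns an exponential dependence of the cost per digit on $\beta\mu$ into a linear one, see table \ref{tab}. The explicit bound (\ref{eta}) is already useful at low order. At $z=1$, where the fugacity series ceases to converge geometrically, $q=\mathrm{e}^{-\pi}$ and $\eta_{10}<10^{-8}$.

\begin{table}[h]
\caption{\label{tab}Asymptotic number of terms per decimal digit, $\ln10/\ln(1/\mbox{rate})$, from the closed formulas for the three rates.}
\begin{center}
\begin{tabular}{lcccc}
\hline
 & $z=0.95$ & $z=1$ & $z=10^2$ & $z=10^4$\\
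\hline
fugacity series \cite{SSKF} (rate $z$) & 45 & -- & -- & --\\
temperatures $T/j$, best weights (rate $\rho$) & 1.3 & 1.3 & 11.5 & 115\\
equation (\ref{PiN}) (rate $q$) & 0.72 & 0.73 & 1.7 & 2.8\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusions and outlook}

The RPA response of carriers of any degeneracy is approximated by the finite sum of Faddeeva functions (\ref{PiN}), whose temperatures follow from the eigenvalues of the explicit matrix (\ref{A}). The relative error is bounded for all wave numbers and in the whole closed upper frequency half-plane. For the damping, the static response and the Matsubara frequencies, the bound is the explicit number $\eta_N$. By (\ref{main}), the rate $q$ is the best that any superposition of Boltzmann responses can have, and it is the same in one, two and three dimensions.

The optimality refers to such superpositions and to fixed $z$. If only absolute accuracy is needed at very large $\beta\mu$, pole expansions \cite{LLYE,Mou} are shorter. We have not determined the exact power of $N$ in (\ref{main}) or the best dependence of the prefactor on $z$. All bounds refer to exact arithmetic; the effect of rounding in the diagonalization of $A$ remains to be studied.

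\appendix

\section{Derivation of the properties of Zolotarev's function}

We use standard identities for elliptic functions \cite{Akh,AS}. The choice of $\ell$ means that its complementary integral is $L'=\nu K'$. Hence $\mathrm{cd}(\nu u,\ell)$ is even and has the periods $2K$ and $2\mathrm{i}K'$, so it is a rational function of $\xi=z\,\mathrm{cn}^2u$. Modulo these periods, its zeros are the $2N$ simple zeros $\pm u_j$. Thus $r$ has degree $N$ and simple zeros $\xi_j$. The points $u=0$ and $u=\mathrm{i}K'$ give $r(z)=1$ and $r(\infty)=1/\ell$.

For $0<u<K$ one has $\mathrm{d}\xi/\mathrm{d}u=-2[P(\xi)/(1+z)]^{1/2}$. For the modulus $\ell$,
\begin{equation}\label{cd}
\fl(\mathrm{cd}')^2=(1-\mathrm{cd}^2)(1-\ell^2\mathrm{cd}^2)\,,\qquad
\mathrm{cd}''=-\mathrm{cd}\,\left[1-\ell^2+2\ell^2(1-\mathrm{cd}^2)\right].
\end{equation}
At $u=u_j$, therefore, $\mathrm{d}r/\mathrm{d}u=(-1)^j\nu$ and $\mathrm{d}^2r/\mathrm{d}u^2=0$. The chain rule gives (\ref{rder}).

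With $Q=q^{2N}$, we have
\begin{equation}
\ell=4\sqrt Q\prod_{j\ge1}\left(\frac{1+Q^{2j}}{1+Q^{2j-1}}\right)^4,\qquad
\ell L=2\pi\sqrt Q\Bigg(\sum_{j\ge0}Q^{j(j+1)}\Bigg)^2.
\end{equation}
These formulas and $Q<q$ imply
\begin{equation}\label{theta}
\ell\le4q^N,\qquad\ell L\ge2\pi q^N,\qquad\pi/2\le L\le K\,,\qquad\nu\le2N\,.
\end{equation}

Under the shift $u\to u+K+\mathrm{i}K'$, the variable $z\,\mathrm{cn}^2u$ goes over into $-1/\mathrm{cn}^2u$, and $\mathrm{cd}(\nu u,\ell)$ into $(-1)^N/[\ell\,\mathrm{cd}(\nu u,\ell)]$. Consequently,
\begin{equation}\label{sigcd}
\sigma(t)=(-1)^N\ell\,\mathrm{cd}(\nu u,\ell)\qquad\mbox{for}\quad\mathrm{e}^{-t}=\mathrm{cn}^2u\,,\quad0\le u<K\,.
\end{equation}
As $t$ runs from $0$ to $\infty$, $\sigma$ makes $N$ monotonic passages between $\pm\ell$. This gives the first and last statements of (\ref{sig}).

By (\ref{cd}), $|\mathrm{cd}'|\le1$ and $|\mathrm{cd}''|\le1$ on the real axis, so $|\mathrm{cd}'(\nu u)|\le\min(1,2Nu)$. On $[0,K]$ we have $\mathrm{dn}\ge\mathrm{cn}$, hence $\mathrm{sn}'\ge1-\mathrm{sn}^2$ and $\mathrm{sn}\,u\ge\tanh u$. It follows that $\mathrm{d}t/\mathrm{d}u=2\,\mathrm{sn}\,u\,\mathrm{dn}\,u/\mathrm{cn}\,u\ge2\tanh u$, and
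\begin{equation}
|\dot\sigma|\le N\ell\,\frac{\min(1,2Nu)}{\tanh u}\le N\ell\coth\frac1{2N}\le N(2N+1)\ell\,.
\end{equation}

\section{Derivation of the error bound for real frequencies}

For smooth, rapidly decreasing $\phi$, integration by parts gives
\begin{equation}\label{id}
(1+\zeta^2)\frac{\mathrm{d}}{\mathrm{d}\zeta}Z[\phi](\zeta)=Z[(1+s^2)\phi'](\zeta)-\int_{-\infty}^\infty\mathrm{d}s\,\phi(s)\,.
\end{equation}
The transforms $Z$ vanish at infinity in the closed upper half-plane, and on the real axis
\begin{equation}\label{pl}
Z[\phi](\zeta)=-\mathrm{i}\pi\phi(\zeta)+\int_0^\infty\frac{\mathrm{d}s}s\,[\phi(\zeta-s)-\phi(\zeta+s)]\,.
\end{equation}
We put $\zeta=\tan\vartheta$, with $\vartheta$ on a circle of length $\pi$. Then $Z[\phi]$ is a closed, continuously differentiable curve, and its $\vartheta$-derivative is (\ref{id}).

We first show that the curve $Z[\phi_f]$ is regular and simple, a type of argument familiar from Nyquist diagrams of single-humped distributions \cite{Pen}. The function $\phi_f$ is positive and even, with $\phi_f'(s)<0$ for $s>0$. The derivative (\ref{id}) thus has a nonzero imaginary part for finite $\zeta\ne0$. It equals $-\int\mathrm{d}s\,\phi_f'/s>0$ at $\zeta=0$ and $-\int\mathrm{d}s\,\phi_f<0$ at $\zeta=\infty$. By (\ref{pl}), two distinct points with the same imaginary part must belong to $\zeta$ and $-\zeta$ with $0<\zeta<\infty$. Their real parts are opposite, and they do not vanish because the integrand in (\ref{pl}) is positive for $\zeta>0$.

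The ratio of the chord to the distance on the circle therefore extends to a positive continuous function of two points. By compactness,
\begin{equation}\label{bil}
|Z[\phi_f](\zeta_1)-Z[\phi_f](\zeta_2)|\ge c\,\mathrm{dist}(\vartheta_1,\vartheta_2)\,.
\end{equation}

Next we consider the error $\chi=\phi_{f_N}-\phi_f$ and set $\psi=(1+s^2)\chi'$. From (\ref{eta}) and $|\dot f|\le z\mathrm{e}^{-t}$ we get
\begin{equation}
\int\mathrm{d}s\,|\chi|+\int\mathrm{d}s\,|\psi|+\sup|\psi|\le C\eta_N\,.
\end{equation}
For $\psi'$ a rough bound suffices. Since $|\mathrm{d}\xi/\mathrm{d}u|\ge c\,u(K-u)$, the nodes are at distance at least $c/N^2$ from each other and from $z$. Hence $|A|\le CN^3$. Also $|h|\le2\sqrt N/\nu\le C$. With (\ref{decay}) and (\ref{g}) this gives $|\ddot f_N|\le CN^8\mathrm{e}^{-t}$, and so $\sup|\psi'|\le CN^8$.

Splitting the integral (\ref{pl}) for $\psi$ at $s=q^{2N}$ and $s=1$, we find
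\begin{equation}
\fl|Z[\psi]|\le\left(\pi+4N\ln\frac1q\right)\sup|\psi|+2q^{2N}\sup|\psi'|+\int\mathrm{d}s\,|\psi|\le CN\eta_N\,.
\end{equation}
By (\ref{id}), it follows that
\begin{equation}
|Z[\chi](\zeta_1)-Z[\chi](\zeta_2)|\le CN\eta_N\,\mathrm{dist}(\vartheta_1,\vartheta_2)\,.
\end{equation}
Division by (\ref{bil}) with $\zeta_{1,2}=x\mp y$ proves (\ref{unif}) for real $\omega$.

At fixed $k$, $\Pi$ has no zeros in the closed upper half-plane, by section 4 and (\ref{bil}). The quotient $\Pi_N/\Pi$ is therefore holomorphic for $\mathrm{Im}\,\omega>0$ and continuous up to the real axis. By (\ref{id}) it has a finite limit at infinity. The maximum principle completes the proof of (\ref{unif}).

\section{Derivation of the lower bound in two and three dimensions}

We replace the unbounded inverse of $W$ by a bounded operator which does not increase the number of exponentials. Let $\mathcal P_J$ be the real span of $\mathrm{e}^{-t},\dots,\mathrm{e}^{-Jt}$. On this space, $W^{-1}F=-\dot F$ for $d=3$, and
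\begin{equation}
(W^{-1}F)(t)=\frac1{2\sqrt\pi}\int_0^\infty\frac{\mathrm{d}s}{s^{3/2}}\,[F(t)-F(t+s)]
\end{equation}
for $d=2$, as one checks on each exponential. In both cases $\|W^{-1}F\|\le2\|F\|+\|\dot F\|$.

Markov's inequality \cite{DL} bounds the derivative of a polynomial of degree $J$ on $[0,1]$ by $2J^2$ times its maximum modulus. It gives $\|\dot F\|\le2J^2\|F\|$ on $\mathcal P_J$. By the Hahn--Banach and Riesz theorems, the functional $F\mapsto(W^{-1}F)(0)$ is represented by a signed measure $\varrho$ on $[0,\infty)$ of total variation at most $2J^2+2$. For bounded continuous $F$ we define
\begin{equation}
(BF)(t)=\int\mathrm{d}\varrho(s)\,F(t+s)\,.
\end{equation}
Since $\mathcal P_J$ is invariant under translations, $B=W^{-1}$ on $\mathcal P_J$. Moreover, $B$ maps each decaying exponential to a multiple of itself. Hence $BWS$ is a sum of at most $N$ exponentials.

Truncating a geometric series, we obtain the element
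\begin{equation}
\fl F_J(t)=\kappa^2\mathrm{e}^{-t}\sum_{j=0}^{J-1}\kappa^{2j}(1-\mathrm{e}^{-t})^j=f(t)\left[1-\kappa^{2J}(1-\mathrm{e}^{-t})^J\right]
\end{equation}
of $\mathcal P_J$. Both $|f-F_J|$ and $|W(f-F_J)|$ are at most $z\kappa^{2J}\mathrm{e}^{-t}$. Using $BWF_J=F_J$, we get
\begin{equation}
\|f-BWS\|\le(2J^2+2)\|Wf-WS\|+(2J^2+3)z\kappa^{2J}\,.
\end{equation}
The left-hand side obeys (\ref{low1}). We choose $J=J_0N$, with an integer $J_0(z)$ so large that, for all $N$, the last term is at most half the right-hand side of (\ref{low1}). Then $\|Wf-WS\|\ge c\,q^N/(N\ln N)^2$ for $N\ge2$. With (\ref{red}), this is the lower bound in (\ref{main}).

\section{Extension to linear carrier dispersion}

Consider a spin-degenerate two-dimensional cone $E=\pm\gamma p$, including the band overlap factors $(1\pm\cos\theta)/2$. The polarization function is linear in the occupation numbers. With $v=\hbar\omega/(\gamma k)$, the filled lower cone contributes $\Pi_{\rm vac}=-k/(8\gamma\sqrt{1-v^2})$. According to appendix C of \cite{SSKF}, electrons or holes with the distribution $\mathrm{e}^{-\lambda\beta|E|}$ add
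\begin{equation}
\fl D_\lambda=\frac k{2\pi^2\gamma u}\left\{K_1(u)\int_{-1}^1\frac{\mathrm{d}s\,\sinh us}{\sqrt{1-s^2}\,(v-s)}
+\pi I_1(u)\int_1^\infty\frac{\mathrm{d}s\,s\,\mathrm{e}^{-us}}{\sqrt{s^2-1}\,(s^2-v^2)}\right\}.
\end{equation}
Here $u=\lambda\beta\gamma k/2$, and $I_1$, $K_1$ are modified Bessel functions. The formula extends analytically to $\mathrm{Re}\,\lambda>0$.

In equilibrium at arbitrary $\mu$, electrons and holes have the fugacities $z$ and $1/z$. We approximate the occupation at $t=\beta E$ by $f_N(t;z)$ for $t\ge0$ and by $c_*-f_N(-t;1/z)$ for $t<0$, where $c_*=f_N(0;z)+f_N(0;1/z)$. This yields
\begin{equation}\label{dirac}
\Pi_N=c_*\Pi_{\rm vac}+\sum_{j=0}^N\left[c_j(z)D_{\lambda_j(z)}+c_j(1/z)D_{\lambda_j(1/z)}\right].
\end{equation}
The approximate occupation is continuous at the Dirac point. By (\ref{eta}), its derivative has relative error at most $\eta=\max\{\eta_N(z),\eta_N(1/z)\}$ on both sides. The same therefore holds for all differences of occupation numbers, intraband as well as interband. The overlap factors are nonnegative and symmetric in the two states, so the argument following (\ref{spec}) applies unchanged. Thus (\ref{dirac}) satisfies (\ref{imb}) for $|\hbar\omega|\ne\gamma k$, and (\ref{cb}), with $\eta$ in place of $\eta_N$, at every doping and positive temperature. We make no claim of optimality in this case.

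\section*{References}
\begin{thebibliography}{99}
\bibitem{KK} Klimontovich Yu L and Kraeft W D 1974 \textit{Teplofiz. Vys. Temp.} \textbf{12} 239
\bibitem{SSKF} Semkat D, Stolz H, Kraeft W-D and Fehske H 2021 Dielectric response of electron-hole systems. Nondegenerate case and quantum corrections, arXiv:2108.07733
\bibitem{MM} Melrose D B and Mushtaq A 2010 \textit{Phys. Plasmas} \textbf{17} 122103
\bibitem{GD} Gouedard C and Deutsch C 1978 \textit{J. Math. Phys.} \textbf{19} 32
\bibitem{Mal} Maldague P F 1978 \textit{Surf. Sci.} \textbf{73} 296
\bibitem{AB} Arista N R and Brandt W 1984 \textit{Phys. Rev.} A \textbf{29} 1471
\bibitem{DAC} Dandrea R G, Ashcroft N W and Carlsson A E 1986 \textit{Phys. Rev.} B \textbf{34} 2097
\bibitem{Wie} Wierling A 2009 Fitting the dielectric response of collisionless plasmas by continued fractions, arXiv:0902.4854
\bibitem{Cha} Chapman D A 2026 A new efficient and accurate approximation for the dielectric function of the weakly coupled electron gas, arXiv:2611.25234
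\bibitem{LLYE} Lin L, Lu J, Ying L and E W 2009 \textit{Chin. Ann. Math.} B \textbf{30} 729
\bibitem{Mou} Moussa J E 2016 Minimax rational approximation of the Fermi-Dirac distribution, arXiv:1605.03085
\bibitem{CVZ} Cohen H, Rodriguez Villegas F and Zagier D 2000 \textit{Exp. Math.} \textbf{9} 3
\bibitem{BH} Braess D and Hackbusch W 2005 \textit{IMA J. Numer. Anal.} \textbf{25} 685
\bibitem{Koy} Koyama Y M 2023 Exponential sum approximations of finite completely monotonic functions, arXiv:2301.08931
\bibitem{Akh} Akhiezer N I 1990 \textit{Elements of the Theory of Elliptic Functions} (Providence: AMS)
\bibitem{Cal} Calogero F 2001 \textit{Classical Many-Body Problems Amenable to Exact Treatments} (Berlin: Springer)
\bibitem{GO} Gottlieb D and Orszag S A 1977 \textit{Numerical Analysis of Spectral Methods} (Philadelphia: SIAM)
\bibitem{BM} Beylkin G and Monz\'on L 2005 \textit{Appl. Comput. Harmon. Anal.} \textbf{19} 17
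\bibitem{BT} Beckermann B and Townsend A 2017 \textit{SIAM J. Matrix Anal. Appl.} \textbf{38} 1227
\bibitem{DL} DeVore R A and Lorentz G G 1993 \textit{Constructive Approximation} (Berlin: Springer)
\bibitem{AS} Abramowitz M and Stegun I A 1972 \textit{Handbook of Mathematical Functions} (New York: Dover)
\bibitem{Pen} Penrose O 1960 \textit{Phys. Fluids} \textbf{3} 258
\end{thebibliography}

\end{document}
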